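\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\fP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\xdet}{x^{\mathrm{det}}}
\newcommand{\xhat}{\widehat x^{\,\mathrm{det}}}
\newcommand{\ba}{\bar a}
\newcommand{\balpha}{\bar\alpha}
\newcommand{\jz}{\langle z\rangle}

\begin{document}

\title{A test-function approach to noise-induced synchronization:\\
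Short proofs for the double-well potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Berglund and Gentz proved that a Brownian particle in a slowly modulated
double-well potential has a threshold noise intensity. Weaker noise leaves the
particle in its well. Stronger noise makes it change wells with probability
exponentially close to $1/2$ if the potential is symmetric, and exponentially
close to $1$ if it is asymmetric. We give a short, self-contained proof of these
results by applying It\^o's formula to three explicit functions. No partition of
time, pathwise comparison with Gaussian processes or iteration over excursions
is needed. The proof also removes the logarithmic loss from the exponent of the
non-transition probability, and doubles the exponent in the bound on escape from
the saddle.
\end{abstract}

\leftline{\small 2020 {\it Mathematics Subject Classification.\/}
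60H10 (primary), 34F05, 34E15 (secondary).}

\section{Introduction}

A periodic force that is too weak to move a particle from one well of a
potential to the other may succeed with the help of noise. This effect, called
stochastic resonance, was first discussed in connection with glacial cycles
\cite{BSV}. When the barrier between the wells stays high, the period has to be
exponentially long in the inverse noise variance, and large-deviation theory
applies \cite{Freidlin,HIPP}.

Berglund and Gentz \cite{BG} studied barriers that almost disappear at regular
intervals. On the time scale of the forcing, their model is
\begin{equation}
\label{SDE}
\mathrm{d}x_t=\frac1\eps f(x_t,t)\dd t+\frac{\sigma}{\sqrt\eps}\dd W_t .
\end{equation}
The standard symmetric and asymmetric examples are, respectively,
\begin{equation}
\label{examples}
f=(a_0+1-\cos2\pi t)\,x-x^3
\qquad\text{and}\qquad
f=x-x^3-\bigl(\tfrac{2}{3\sqrt3}-a_0\bigr)\cos 2\pi t ,
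\end{equation}
where the small parameter $a_0$ determines the lowest height of the barrier.
Their main result is the following dichotomy, with
$\sigma_{\rm c}=\max\{a_0,\eps^{2/3}\}$ in the symmetric case and
$\sigma_{\rm c}=\max\{a_0,\eps\}^{3/4}$ in the asymmetric case.
\begin{itemize}
\item For $\sigma\ll\sigma_{\rm c}$, paths stay in a narrow tube around a
deterministic solution, up to an exponentially small probability
\cite[Theorems 2.2 and 2.6]{BG}.
\item For $\sigma\gg\sigma_{\rm c}$, paths reach the barrier during a short time
window around $t=0$, again up to an exponentially small probability. In the
symmetric case they then leave the saddle towards either side with equal
probability, while in the asymmetric case they fall into the deeper well
\cite[Theorems 2.3, 2.4 and 2.7]{BG}.
\end{itemize}

The proofs in \cite{BG} cut time into many short intervals, compare the process
with Gaussian processes, and combine the resulting estimates. In the asymmetric
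case each attempted transition is further split into three stages. Escape from
the saddle requires the iteration of an integral inequality taken from
\cite{BGpitch}. The later treatments known to us, the monograph \cite{BGbook}
and the extension to stochastic PDEs by Berglund and Nader \cite{BN}, build on
the same method.

We replace these constructions by three test functions.
\begin{itemize}
\item Exit from the tube is controlled by $\int_0^1(\e^{vw}-1)\,\mathrm{d}v/v$,
where $w$ is the normalized squared distance to the deterministic solution.
\item The transition is controlled by $\mathit{const}-\e^{-M\arctan z}$, where
$z$ is the rescaled position. This function is bounded, does not depend on time,
and serves for both classes of potentials. It covers in one step the descent
into the well, the crossing of the barrier and the descent on the other side.
\item Escape from the saddle is controlled by a Gaussian kernel.
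\end{itemize}
This gives the five theorems just quoted. The deterministic estimates they rely
on are proved here as well. We neither need nor reprove the finer description of
the deterministic lag and crossing time in \cite[Theorems 2.1 and 2.5]{BG}.

Several ingredients come from earlier work. The scalings, the tube, the use of
concavity to bound upward exits, and the reduction of the symmetric
deterministic problem to a Bernoulli equation are all from \cite{BG}. Bounding
exit probabilities by test functions is classical \cite{Kushner,MT}, and Wu
\cite{Wu} recently used exponential Lyapunov functions to confine paths near
uniformly stable slow manifolds. Our first function is essentially the one that
gives the mean exit time of a planar Ornstein--Uhlenbeck process from a disc,
and the third is a transition density of a linear equation. The second was
suggested by the known fact that a diffusion with drift $A-z^2$ runs from
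$+\infty$ to $-\infty$ in finite mean time \cite{Halperin}; Giacomin and Merle
\cite{GM} give sharp results on such passage times for autonomous equations. Our
contribution is the choice of functions that give the time-dependent estimates
at full strength.

Section~\ref{sec_res} states the results. The symmetric case is proved in
Section~\ref{sec_sym}, and Section~\ref{sec_asym} supplies the few additional
lines needed in the asymmetric case.

\section{Results}
\label{sec_res}

\subsection{Preliminaries}

We assume that \eqref{SDE} has a unique non-exploding strong solution, and write
$\fP^{t_0,x_0}$ for its law when $x_{t_0}=x_0$. The first time at which
$(x_t,t)$ leaves a set $\mathcal A$ is denoted by $\tau_{\mathcal A}$.

As in \cite{BG}, we work on an interval $[-T,T]$ around an instant of lowest
barrier, so periodicity plays no role. The constant $T$ is sufficiently small,
$\eps>0$ and $a_0\ge0$ are sufficiently small in terms of $T$, and
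$0<\sigma\le1$. The drift may depend on $a_0$, with uniform bounds on its
derivatives. Constants may depend on the fixed data in the hypotheses, but not
on $\eps$, $a_0$, $\sigma$, $h$, or on the times and starting points. We write
$X\lesssim Y$ if $X\le CY$ for such a constant $C>0$, and $X\asymp Y$ if $X/Y$
lies between two positive constants.

Let $p=3$ in the symmetric case and $p=2$ in the asymmetric case, and set
\begin{equation}
\label{scales}
\rho(t)=|t|\vee\sqrt{a_0}\vee\eps^{1/p},\qquad
H(t)=\rho(t\wedge0)^{(p+1)/2},\qquad
\ell=\sigma^{2/(p+1)} .
\end{equation}
Note that $H(t)=\sigma_{\rm c}$ for $t\ge-\rho(0)$. In both cases the bottom
$x^\star(t)$ of the initial well will be the small positive zero of
$f(\cdot,t)$. We fix a solution of
\[
\eps\,\frac{\mathrm d\xdet_t}{\mathrm dt}=f(\xdet_t,t),\qquad
\xdet_{-T}=x^\star(-T)+\cO(\eps),
\]
and put $\ba(t)=\partial_xf(\xdet_t,t)$ and $\balpha(t,s)=\int_s^t\ba(v)\dd v$.
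The function $\zeta$ and the tube $\cB(h)$ of \cite{BG} are given by
\begin{gather}
\label{zeta}
\eps\zeta'=2\ba\zeta+1,\qquad \zeta(-T)=\frac1{2|\ba(-T)|},\\
\nonumber
\cB(h)=\bigl\{(x,t)\colon |t|\le T,\ |x-\xdet_t|<h\sqrt{\zeta(t)}\bigr\}.
\end{gather}

\subsection{Symmetric case}

We assume that $f$ is odd in $x$, is of class $\cC^4$ near the origin, and
satisfies
\[
\partial_{xxx}f(0,0)<0,\qquad
a(t):=\partial_xf(0,t)=a_0+a_1t^2+\cO(t^3),
\]
where $a_1>0$ and $\partial_{xxx}f(0,0)$ are of order one. Let $\delta>0$ be
such that $\partial_{xx}f\le0$ on $[0,\delta]\times[-T,T]$, and write
$\alpha(t,s)=\int_s^ta(v)\dd v$.

\begin{theorem}[Motion near the stable equilibrium branches]
\label{thm_near}
There are constants $h_0,C>0$ such that, for $|t|\le T$ and $0<h<h_0H(t)$,
\begin{equation}
\label{near}
\fP^{-T,\xdet_{-T}}\{\tau_{\cB(h)}<t\}
\le\Bigl(\frac{|\balpha(t,-T)|}{\eps^2}+2\Bigr)
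\exp\Bigl\{-\frac{h^2}{2\sigma^2}\Bigl[1-C\eps-\frac{Ch}{H(t)}\Bigr]\Bigr\}.
\end{equation}
\end{theorem}

This is \cite[Theorem 2.2]{BG}, with its two time ranges merged by means of
$H(t)$. If $h$ is a small multiple of $\sigma_{\rm c}$, the tube lies in
$\{x>0\}$ by Proposition~\ref{prop_det} below. Hence the probability of reaching
$0$ is $\cO(\eps^{-2}\e^{-\kappa\sigma_{\rm c}^2/\sigma^2})$ for some
$\kappa>0$.

\begin{theorem}[Transition regime]
\label{thm_strans}
For every $c_1>0$ there is a $\kappa>0$ with the following property. Assume that
$c_1^2\sigma\ge a_0\vee\eps^{2/3}$ and
$-T\le t_0\le-c_1\sqrt\sigma\le t_1\le c_1\sqrt\sigma$. Let $h>2\sigma$ satisfy
$\xdet_s+h\sqrt{\zeta(s)}<\delta$ on $[t_0,t_1]$, and let
$0<x_0\le\xdet_{t_0}+\frac12h\sqrt{\zeta(t_0)}$. Then
\begin{multline}
\label{strans}
\fP^{t_0,x_0}\{x_s>0\ \forall s\in[t_0,t_1]\}\\
\le2\Bigl(\frac{|\balpha(t_1,t_0)|}\eps+1\Bigr)\e^{-\kappa h^2/\sigma^2}
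+\frac32\exp\Bigl\{-\kappa\,\frac{\sigma\,(t_1+c_1\sqrt\sigma)}{\eps}\Bigr\}.
\end{multline}
If the last exponent is divided by $\log(h/\sigma)$, then $\kappa$ can also be
taken independent of $\delta$.
\end{theorem}

The second exponent in \cite[Theorem 2.3]{BG} is a multiple of
$\alpha(t_1,-c_1\sqrt\sigma)/(\eps\log(h/\sigma))$, and $c_1$ has to be small
there. Since $a(s)\lesssim\sigma$ for $|s|\le c_1\sqrt\sigma$, that result
follows from ours.\footnote{The condition $t_0\le-c_1\ell$ is not written in
\cite[Theorems 2.3 and 2.7]{BG}, but the proofs use it when they restart the
process at time $-c_1\ell$. It cannot be dropped: for $t_0=t_1$ the left-hand
side of \eqref{strans} equals $1$.}
Reflecting the path after its first visit to $0$ shows that
\[
\fP^{t_0,x_0}\{x_t<0\}=\tfrac12-\tfrac12\,
\fP^{t_0,x_0}\{x_s>0\ \forall s\in[t_0,t]\}.
\]
For example, let $\sigma\ge\sigma_{\rm c}$ be small, and take $c_1=1$,
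$t_1=-\frac12\sqrt\sigma$ and $h$ a small multiple of $\sqrt\sigma$. The
transition probability is then
$\frac12-\cO(\eps^{-1}\e^{-\kappa/\sigma}+\e^{-\kappa\sigma^{3/2}/\eps})$ for
some $\kappa>0$.

After the transition window, paths do not linger near the saddle. For $0<k<1$,
let
\[
\cD(k)=\bigl\{(x,t)\in[-\delta,\delta]\times[c_1\sqrt\sigma,T]\colon
f(x,t)/x>ka(t)\bigr\},
\]
where $f(x,t)/x$ means $a(t)$ at $x=0$.

\begin{theorem}[Escape from the saddle]
\label{thm_escape}
Assume that $c_1^2\sigma\ge a_0$. There is a constant $C_0$ such that, for
$(x_2,t_2)\in\cD(k)$ and $t_2<t\le T$,
\begin{equation}
\label{escape}
\fP^{t_2,x_2}\{\tau_{\cD(k)}\ge t\}\le C_0\,\frac{t^2}{\sigma}\,
\frac{\e^{-k\alpha(t,t_2)/\eps}}{\sqrt{1-\e^{-2k\alpha(t,t_2)/\eps}}}.
\end{equation}
\end{theorem}

Replacing $k$ by $k/2$ on the right-hand side increases it, and gives
\cite[Theorem 2.4]{BG}.

\subsection{Asymmetric case}

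We place the avoided saddle--node bifurcation at $x=0$. Thus $f$ is of class
$\cC^3$ near the origin, and
\begin{equation}
\label{ahyp}
\partial_{xx}f(0,0)<0,\qquad \partial_xf(0,t)=\cO(t^2),\qquad
f(0,t)=a_0+a_1t^2+\cO(t^3),
\end{equation}
where $a_1>0$ and $\partial_{xx}f(0,0)$ are of order one. Let
$\delta_0<\delta_1<0<\delta$ be levels such that, for $|t|\le T$,
\begin{equation}
\label{levels}
f\asymp-1\ \text{ on }[\delta_0,\delta_1],\qquad
\partial_{xx}f\le0\ \text{ on }[\delta_1,\delta].
\end{equation}
Our $\delta$ is called $\delta_2$ in \cite{BG}. A path that reaches $\delta_0$
is inside the other well, at a distance of order one from the barrier.

\begin{theorem}[Motion near the stable equilibrium branches]
\label{thm_anear}
The conclusion of Theorem~\ref{thm_near} holds under \eqref{ahyp}, with $p=2$ in
\eqref{scales}.
\end{theorem}

\begin{theorem}[Transition regime]
\label{thm_atrans}
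For every $c_1>0$ there is a $\kappa>0$ with the following property. Assume that
$c_1^{3/2}\sigma\ge(a_0\vee\eps)^{3/4}$ and
$-T\le t_0\le-c_1\sigma^{2/3}\le t_1\le c_1\sigma^{2/3}$. Let $h>2\sigma$
satisfy $\xdet_s+h\sqrt{\zeta(s)}<\delta$ on $[t_0,t_1]$, and let
$\delta_0<x_0\le\xdet_{t_0}+\frac12h\sqrt{\zeta(t_0)}$. Then
\begin{multline}
\label{atrans}
\fP^{t_0,x_0}\{x_s>\delta_0\ \forall s\in[t_0,t_1]\}\\
\le2\Bigl(\frac{|\balpha(t_1,t_0)|}\eps+1\Bigr)\e^{-\kappa h^2/\sigma^2}
+\frac32\exp\Bigl\{-\kappa\,
\frac{\sigma^{2/3}(t_1+c_1\sigma^{2/3})}{\eps}\Bigr\}.
\end{multline}
If the last exponent is divided by $\log(h/\sigma)\vee|\log\sigma|$, then
$\kappa$ can also be taken independent of $\delta$.
\end{theorem}

Theorem~\ref{thm_anear} is \cite[Theorem 2.6]{BG}. Theorem~\ref{thm_atrans}
implies \cite[Theorem 2.7]{BG}, as we check at the end of
Section~\ref{sec_asym}. For small $\sigma\ge\sigma_{\rm c}$, take $c_1=1$,
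$t_1=-\frac12\sigma^{2/3}$ and $h$ a small multiple of $\sigma^{1/3}$. The level
$\delta_0$ is then reached with probability
$1-\cO(\eps^{-1}\e^{-\kappa/\sigma^{4/3}}+\e^{-\kappa\sigma^{4/3}/\eps})$.

\section{Symmetric case}
\label{sec_sym}

In this section $p=3$ and $\delta_0=0$. We keep the letters $p$ and $\delta_0$
so that the arguments can be reused in Section~\ref{sec_asym}.

After multiplying $x$, $\sigma$ and $h$ by a common constant, and adjusting
$c_1$, we have $\partial_x^pf(0,0)=-p!$. Put $m(t)=a_0+a_1t^2$ and
$\eta=10^{-3}$, and let $1\pm\eta$ stand for any quantity in $[1-\eta,1+\eta]$.
By Taylor's formula there is an $r>0$ such that, for $|x|\le r$ and
$|t|\le T\le r$,
\begin{equation}
\label{local}
f(x,t)=x^{p-2}\bigl[(1\pm\eta)m(t)-(1\pm\eta)x^2\bigr],\qquad
|\partial_{xx}f(x,t)|\lesssim|x|^{p-2}.
\end{equation}
In particular, $(\xdet_{-T})^2=(1\pm3\eta)m(-T)$. For small $T$ and $a_0$ we
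have $f(0,t)\ge0$ and $f(r,t)\le-r^p/2$. Concavity then gives
$f(x,t)/x\le f(r,t)/r$ for $r\le x\le\delta$, so that
\begin{equation}
\label{global}
f(x,t)\le-c|x|\qquad\text{for $x\in[\delta_0,\delta]$ with $|x|\ge r$,}
\end{equation}
where $c>0$ does not depend on $\delta$.

All our probability bounds come from one standard inequality. Let
\[
\cL=\eps\,\partial_s+f(x,s)\,\partial_x+\tfrac12\sigma^2\partial_{xx},
\]
and let $\tau$ be a stopping time with values in $[t_0,t]$. Suppose that
$u(x_s,s)\ge0$ and $\cL u(x_s,s)\le g(s)$ up to time $\tau$, where $g\ge0$ is
deterministic. It\^o's formula, localization and Fatou's lemma give
\begin{equation}
\label{ito}
\E^{t_0,x_0}u(x_\tau,\tau)\le u(x_0,t_0)+\frac1\eps\int_{t_0}^tg(s)\dd s .
\end{equation}

\subsection{Deterministic case}

\begin{prop}
\label{prop_det}
On $[-T,T]$ we have $\xdet\asymp\rho$, $\ba\asymp-\rho^{p-1}$ and
$\zeta\asymp\rho^{1-p}$. In particular, $1/\zeta\le L|\ba|$ for a constant
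$L\ge1$.
\end{prop}

\begin{proof}
\emph{Step 1: upper bound on $\xdet$.} Choose $K\ge1$ with $K^2/2>K+2(1+a_1)$.
We may assume that $\rho\le T\le r/(K+1)$. Since $m\le(1+a_1)\rho^2$,
\eqref{local} gives $f(K\rho(t),t)<-K\rho(t)^p\le-K\eps$. The curve $K\rho$ is
$K$-Lipschitz and $\xdet$ starts below it, so $\xdet<K\rho$ throughout.

\emph{Step 2: lower bound on $\xdet$, and the linearization.} Since $0$ is a
solution, $\xdet$ stays positive. By \eqref{local}, $\xi=(\xdet)^{-2}$ satisfies
$\eps\xi'\le-2(1-\eta)m\xi+2(1+\eta)$. With $\lambda=2(1-\eta)/\eps$ and
$\mu(t,s)=\int_s^tm(v)\dd v$, it follows that
\begin{equation}
\label{xi}
\xi(t)\le\xi(-T)\e^{-\lambda\mu(t,-T)}+1.003\,U(t),\qquad
U(t)=\lambda\int_{-\infty}^t\e^{-\lambda\mu(t,s)}\dd s .
\end{equation}
From $\mu(t,s)\ge a_1(t^3-s^3)/3\ge a_1(t-s)^3/12$ we get
$U\lesssim\eps^{-2/3}$, and so $\xi\lesssim\eps^{-2/3}$. Next,
$\lambda\int_{-\infty}^tm(s)\e^{-\lambda\mu(t,s)}\dd s=1$, and therefore
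\[
m(t)U(t)-1=a_1\int_{-\infty}^t(t^2-s^2)\,\lambda\e^{-\lambda\mu(t,s)}\dd s .
\]
For $t\le0$ this is negative. For $t>0$ we discard the range $s<-t$, use
$\lambda\e^{-\lambda\mu}\le1/(\e\mu)$ and substitute $s=tv$, to obtain
\[
m(t)U(t)-1\le\frac3\e\int_{-1}^1\frac{1-v^2}{1-v^3}\dd v
\le\frac3\e\int_{-1}^1\Bigl(1-\frac{v^2}3\Bigr)\dd v=\frac{16}{3\e}<1.97 .
\]
The first term in \eqref{xi}, multiplied by $m(t)$, is at most $1.01$ for
$t\le0$, and tends to $0$ with $\eps$ uniformly for $t>0$. Thus $m\xi\le2.98$ on
$[-T,T]$, and $(\xdet)^2\gtrsim m\vee\eps^{2/3}\asymp\rho^2$. Finally, Taylor's
formula gives $\ba=(1\pm\eta)m-3(1\pm\eta)(\xdet)^2$. Hence
$-4\le\ba\xi\le-0.01$, which means that $\ba\asymp-\rho^2$.

\emph{Step 3: the function $\zeta$.} Let $\chi=(\rho+N\eps^{1/p})^{1-p}$. If the
constant $N$ is large, then $\eps|\chi'|\le2\rho^{p-1}\chi/N\le|\ba|\chi$ almost
everywhere. Hence $\eps\chi'-2\ba\chi\asymp|\ba|\chi\asymp1$. Since
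$\eps\zeta'-2\ba\zeta=1$ and $\zeta(-T)\asymp\chi(-T)$, variation of constants
gives $\zeta\asymp\chi\asymp\rho^{1-p}$.
\end{proof}

\subsection{The random motion near the stable equilibrium branches}
\label{ssec_near}

Write $y_s=x_s-\xdet_s$, $y_+=y\vee0$ and
$b(y,s)=f(\xdet_s+y,s)-f(\xdet_s,s)-\ba(s)y$.

\begin{lemma}
\label{lem_tube}
Let $\theta,\gamma\in(0,1]$ and $y_{t_0}<h\sqrt{\zeta(t_0)}$. Assume that
\begin{equation}
\label{remainder}
2\zeta(s)\,b(y,s)/y\le1-\theta\qquad
\text{for $0<y\le h\sqrt{\zeta(s)}$ and $t_0\le s\le t$.}
\end{equation}
Then, with $w_0=\theta(y_{t_0})_+^2/(2\sigma^2\zeta(t_0))$, the probability $P$
that $y_s$ reaches $h\sqrt{\zeta(s)}$ during $[t_0,t]$ satisfies
\[
P\le\Bigl[1+\frac1\gamma\Bigl(\e^{w_0}-1
+\frac{\theta L|\balpha(t,t_0)|}{\eps}\Bigr)\Bigr]
\e^{-(1-\gamma)\theta h^2/2\sigma^2}.
\]
The same holds for $-y_s$ if \eqref{remainder} is assumed for
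$-h\sqrt{\zeta(s)}\le y<0$.
\end{lemma}

\begin{proof}
For $w\ge0$, the function $V(w)=\int_0^1(\e^{vw}-1)\,\mathrm dv/v$ satisfies
\begin{equation}
\label{V}
wV'(w)=\e^w-1,\qquad
\gamma\bigl(\e^{(1-\gamma)w}-1\bigr)\le V(w)\le\e^w-1 .
\end{equation}
The lower bound comes from the range $v\ge1-\gamma$, and the upper bound from
convexity. Let $y=x-\xdet_s$ and $w=\theta y_+^2/(2\sigma^2\zeta(s))$, and take
$u=V(w)$. It\^o's formula applies, because $z\mapsto V(z_+^2)$ has a locally
Lipschitz derivative \cite[Chapter VI, \S1]{RY}.

For $y\le0$, $u$ vanishes. For $0<y\le h\sqrt\zeta$, \eqref{zeta} and
\eqref{remainder} give
\[
\cL w=\frac{2b}{y}\,w-\frac w\zeta+\frac\theta{2\zeta}
\le\frac\theta\zeta(1-w),\qquad
\frac{\sigma^2}2(\partial_xw)^2=\frac\theta\zeta\,w .
\]
Consequently
\[
\cL u\le\frac\theta\zeta\bigl[wV''+(1-w)V'\bigr]
=\frac\theta\zeta\bigl[(wV')'-wV'\bigr]=\frac\theta\zeta\le\theta L|\ba| .
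\]
Stop when $y_s=h\sqrt{\zeta(s)}$, or at time $t$. Then \eqref{ito} yields
\[
P\cdot V(\theta h^2/2\sigma^2)\le V(w_0)+\theta L|\balpha(t,t_0)|/\eps ,
\]
and the claim follows from \eqref{V} and $P\le1$. For $-y_s$, use $(-y)_+$ in
place of $y_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_near}]
Let $s\le t$ and $0<|y|\le h\sqrt{\zeta(s)}$. Proposition~\ref{prop_det} gives
$|y|\lesssim\rho(s)h/H(t)$, so $|\xdet_s|+|y|\le(K+1)\rho(s)\le r$ if $h_0$ is
small. By \eqref{local}, $|b|\lesssim\rho^{p-2}y^2$, and hence
$2\zeta|b/y|\le Ch/H(t)$. We may assume that $Ch_0<1$. Apply
Lemma~\ref{lem_tube} to $y_s$ and to $-y_s$, with $t_0=-T$, $w_0=0$,
$\theta=1-Ch/H(t)$ and $\gamma=2L\eps$. The sum of the two bounds gives
\eqref{near}.
\end{proof}

\subsection{The transition regime}
\label{ssec_trans}

On the scale $x=\ell z$, drift and noise have the same strength, because
$\sigma^2=\ell^{p+1}$. The next lemma is the core of the argument. Write
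$\jz=\sqrt{1+z^2}$.

\begin{lemma}
\label{lem_pass}
Let $A,B>0$ and $q\in\{1,2\}$, and let $I$ be an open interval with
$J=\int_{I/\ell}\jz^{-q}\dd z<\infty$. Assume that
\begin{equation}
\label{drift}
\ell^{-p}f(\ell z,s)\le A-B\jz^q\qquad
\text{for $\ell z\in I$ and $s_0\le s\le s_1$.}
\end{equation}
Then there is a $\kappa>0$, depending only on $A$ and $B$, such that for all
$x\in I$,
\[
\fP^{s_0,x}\{x_s\in I\ \forall s\in[s_0,s_1]\}
\le\frac32\exp\Bigl\{-\frac{\kappa\,\ell^{p-1}(s_1-s_0)}{J\eps}\Bigr\}.
\]
\end{lemma}

\begin{proof}
Let $M=(2A+1)^3/B^2$, so that $M\jz^{-2}+B\jz^q\ge2A+1$ for all $z$. Define
$\varphi$ by
\[
\varphi'(z)=\jz^{-q}\,\e^{-M\arctan z}.
\]
It varies by at most $S=J\e^{M\pi/2}$ on $I/\ell$, so we can choose the additive
constant to make $2S\le\varphi\le3S$ there. Since
$\varphi''/\varphi'=-(M+qz)\jz^{-2}\le1-M\jz^{-2}$, we have on $I/\ell$
\[
\frac12\varphi''+\bigl(A-B\jz^q\bigr)\varphi'
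\le-\frac B2\jz^q\varphi'
\le-\frac B2\,\e^{-M\pi/2}\le-\frac\kappa J\,\varphi,
\qquad\kappa=\frac B6\,\e^{-M\pi}.
\]
Put $\nu=\kappa\ell^{p-1}/J$ and $u(x,s)=\e^{\nu(s-s_0)/\eps}\varphi(x/\ell)$.
By \eqref{drift} and $\varphi'>0$, we get $\cL u\le0$ on $I\times[s_0,s_1]$.
Stop at the exit from $I$, or at time $s_1$. If $P$ is the probability to be
bounded, \eqref{ito} gives $2S\,\e^{\nu(s_1-s_0)/\eps}P\le3S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_strans}]
A path that stays above $\delta_0$ during $[t_0,t_1]$ either reaches the curve
$\xdet+h\sqrt\zeta$, or remains between $\delta_0$ and this curve.

\emph{Step 1: paths that reach the curve.} Since $f$ is concave on $[0,\delta]$,
we have $b\le0$ in \eqref{remainder}, so every $\theta$ is allowed. Take
$\theta=1/L$ and $\gamma=1/2$ in Lemma~\ref{lem_tube}. As
$w_0\le h^2/(8L\sigma^2)$, these paths have probability at most
\[
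2\Bigl(\e^{w_0}+\frac{|\balpha(t_1,t_0)|}\eps\Bigr)\e^{-h^2/(4L\sigma^2)}
\le2\Bigl(1+\frac{|\balpha(t_1,t_0)|}\eps\Bigr)\e^{-h^2/(8L\sigma^2)}.
\]

\emph{Step 2: the other paths.} They stay in $I=(\delta_0,\delta)$. The
assumption on $\sigma$ says that $\rho(0)\le c_1\ell$, so $m(s)\lesssim\ell^2$
for $|s|\le c_1\ell$. For these $s$ and for $\ell z\in I$, \eqref{local} and
\eqref{global} give
\begin{equation}
\label{cases}
\ell^{-p}f(\ell z,s)\le
\begin{cases}
C|z|^{p-2}-\frac12|z|^p&\text{if $|\ell z|\le r$,}\\[2pt]
-c\,\ell^{1-p}|z|&\text{if $|\ell z|\ge r$.}
\end{cases}
\end{equation}
Since $\ell^{1-p}\gtrsim1/\ell\ge|z|/(\delta-\delta_0)$, condition \eqref{drift}
holds with $q=2$, and then $J\le\pi$. The Markov property at time
$s_0=-c_1\ell$ and Lemma~\ref{lem_pass} with $s_1=t_1$ bound the probability of
these paths by $\frac32\exp\{-\kappa\ell^{p-1}(t_1+c_1\ell)/(\pi\eps)\}$. This
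proves \eqref{strans}.

\emph{Step 3: uniformity in $\delta$.} Since $\ell^{1-p}\gtrsim1$, \eqref{cases}
also gives \eqref{drift} with $q=1$ and with $A,B$ independent of $\delta$. Take
$s_1=t_1\wedge(-c_1\ell/2)$, so that $s_1-s_0\ge(t_1+c_1\ell)/4$. On $[s_0,s_1]$
we have $\rho\asymp\ell$, hence $\xdet+h\sqrt\zeta\le C\ell h/\sigma$. We may
therefore repeat Step~2 with $I=(\delta_0,\delta\wedge(C\ell h/\sigma))$, for
which
\begin{equation}
\label{J}
J\lesssim\log(h/\sigma)+\log(1+|\delta_0|/\ell).
\end{equation}
As $\delta_0=0$, this gives the last assertion of the theorem.
\end{proof}

\begin{remark}
For the two cubic examples \eqref{examples}, condition \eqref{drift} holds with
$q=2$ on the whole half-line $I=(\delta_0,\infty)$. Lemma~\ref{lem_pass} alone
then proves \eqref{strans} and \eqref{atrans} without their first terms, for
every starting point and without any deterministic estimate.
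\end{remark}

\subsection{Escape from the saddle}

\begin{proof}[Proof of Theorem~\ref{thm_escape}]
Let $R^2=2m(t)$. Then $R^2\lesssim t^2$, because $a_0\le c_1^2\sigma\le t^2$. If
$(x,s)\in\cD(k)$ and $s\le t$, then $f(x,s)/x>0$. By oddness, \eqref{global} and
\eqref{local}, this forces $|x|\le R$. For $t_2\le s\le t$, set
\begin{align*}
v(s)&=R^2\e^{-2k\alpha(t,s)/\eps}
+\frac{\sigma^2}\eps\int_s^t\e^{-2k\alpha(s',s)/\eps}\dd s',\\
u(x,s)&=\frac1{\sqrt{v(s)}}
\exp\Bigl\{-\frac{k\alpha(t,s)}\eps-\frac{x^2}{2v(s)}\Bigr\}.
\end{align*}
Using $\eps v'=2kav-\sigma^2$, we find
\[
\cL u=\frac{ka(s)x^2-xf(x,s)}{v(s)}\,u\le0\qquad\text{in $\cD(k)$.}
\]
On the event $\{\tau_{\cD(k)}\ge t\}$ we have $u(x_t,t)\ge1/(R\sqrt\e)$. Hence
\eqref{ito}, with $\tau=\tau_{\cD(k)}\wedge t$, gives
\[
\fP^{t_2,x_2}\{\tau_{\cD(k)}\ge t\}
\le\frac{R\sqrt\e}{\sqrt{v(t_2)}}\,\e^{-k\alpha(t,t_2)/\eps}.
\]
Since $a\le R^2$ on $[t_2,t]$, we also have
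$v(t_2)\ge\sigma^2(1-\e^{-2k\alpha(t,t_2)/\eps})/(2R^2)$, and \eqref{escape}
follows.
\end{proof}

\section{Asymmetric case}
\label{sec_asym}

Now $p=2$, and we normalize so that $\partial_{xx}f(0,0)=-2$. By \eqref{ahyp},
\[
f(x,t)=m(t)+\cO(|t|^3+t^2|x|)-(1\pm\eta)x^2
\]
near the origin, so \eqref{local} holds for some $r\le|\delta_1|$. For small $T$
and $a_0$ we have $f(0,t)\ge0$ and $f(\pm r,t)\le-r^2/2$. Concavity gives
\eqref{global} on $[\delta_1,\delta]$ as before, and \eqref{levels} gives it on
$[\delta_0,\delta_1]$.

\subsection{Deterministic case}

\begin{prop}
\label{prop_adet}
Proposition~\ref{prop_det} holds under \eqref{ahyp}, with $p=2$.
\end{prop}

\begin{proof}
Steps 1 and 3 apply as written, so we only have to replace Step~2. Let
\[
\psi(t)=\beta\bigl(\sqrt{a_0}+\sqrt\eps+|t-\sqrt\eps|\bigr),
\]
where $\beta>0$ is small in terms of $a_1$. Then $\beta\rho\le\psi\le4\beta\rho$
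and $\psi(-T)<\xdet_{-T}$. The slope of $\psi$ is $-\beta$ for $t<\sqrt\eps$ and
$\beta$ for $t>\sqrt\eps$, so both one-sided derivatives satisfy
$\eps\psi'\le2\beta t^2-\beta\eps$. By \eqref{local},
\[
f(\psi,t)-\eps\psi'\ge\tfrac12m-32\beta^2\rho^2-2\beta t^2+\beta\eps
\ge(\beta-32\beta^2)\rho^2>0 .
\]
Thus $\xdet$ stays above $\psi$, and $\xdet\asymp\rho$. For small $T$ it follows
that $\ba=\cO(t^2)-2(1\pm\eta)\xdet\asymp-\rho$.
\end{proof}

\subsection{The random motion and the transition regime}

\begin{proof}[Proof of Theorems~\ref{thm_anear} and~\ref{thm_atrans}]
Subsections~\ref{ssec_near} and~\ref{ssec_trans} use only \eqref{local},
\eqref{global}, concavity on $[0,\delta]$ and Proposition~\ref{prop_det}. We
have verified all four with $p=2$ and $\delta_0<0$, so those proofs apply word
for word. The right-hand side of \eqref{J} is now
$\cO(\log(h/\sigma)\vee|\log\sigma|)$.
\end{proof}

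It remains to deduce \cite[Theorem 2.7]{BG} in its original form. That theorem
bounds the probability of staying above $\delta_0$ until a time later than
$t_1$, and its bound has an additional term $\e^{-\kappa/\sigma^2}$. Both
differences only weaken the assertion. Its second exponent is a multiple of
\begin{equation}
\label{BGexp}
\frac1{\eps\,(\log(h/\sigma)\vee|\log\sigma|)}
\int_{-c_1\ell}^{t_1}\partial_xf(\xhat_s,s)\dd s ,
\end{equation}
where $\xhat$ is a deterministic solution that lies within $\cO(\eps)$ of the
saddle at time $T$. The function $s\mapsto-\xhat_{-s}$ solves the deterministic
equation with drift $f(-x,-s)$. This drift again satisfies \eqref{ahyp}, and the
solution starts within $\cO(\eps)$ of its small positive zero. By
Proposition~\ref{prop_adet}, $\partial_xf(\xhat_s,s)\asymp\rho(s)\le c_1\ell$
for $|s|\le c_1\ell$. The integral in \eqref{BGexp} is therefore
$\cO(\sigma^{2/3}(t_1+c_1\sigma^{2/3}))$, and Theorem~\ref{thm_atrans} gives the
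original bound.

\end{document}
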